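\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\renewcommand{\baselinestretch}{1.1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\bf A simple linear-time algorithm for complete minors in dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $g(t)$ for the least average degree that forces a $K_t$-minor. Dujmovi\'c, Harvey, Joret, Reed and Wood showed that, for fixed $\epsilon>0$ and fixed large $t$, such a minor can be found in linear time in every graph of average degree at least $(2+\epsilon)g(t)$. This note gives a short proof, which works for all $t\geq 3$ and with $\epsilon=0$. The algorithm applies Mader's contraction rule in an order that makes adjacency lists and a Boolean array sufficient to implement it.
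\end{abstract}

\section{Introduction}

A graph is a \emph{minor} of $G$ if it arises from a subgraph of $G$ by contracting edges. Denote the average degree of $G$ by $d(G)$, and for $t\geq 3$ let $g(t)$ be the least number such that $d(G)\geq g(t)$ forces $K_t$ to be a minor of $G$. The existence of such a threshold is due to Mader~\cite{Mader67,Mader68}. Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason84} found its order of magnitude, $t\sqrt{\log t}$, and Thomason~\cite{Thomason01} found its asymptotic value.

How quickly can the minor be found? For fixed $t$, Reed and Wood~\cite{RW} achieved linear time when $d(G)\geq 2^{t-2}$. Dujmovi\'c, Harvey, Joret, Reed and Wood~\cite{DHJRW} weakened the hypothesis to $d(G)\geq(2+\epsilon)g(t)$, for every fixed $\epsilon>0$ and $t\geq t(\epsilon)$. Their algorithm has eleven steps, with two kinds of recursion and two ways to finish. We prove the following, which contains their theorem, using one contraction rule, one recursive call and one way to finish.

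\begin{theorem}\label{main}
For each fixed $t\geq3$, a $K_t$-minor of an $n$-vertex graph $G$ with $d(G)\geq 2g(t)$ can be found deterministically in $O(n)$ time. More precisely, the algorithm takes $O(g(t)^2n)$ time, plus one exhaustive search in a graph with fewer than $4g(t)$ vertices.
\end{theorem}

The contraction rule is Mader's~\cite{Mader68}; see also Alon, Krivelevich and Sudakov~\cite{AKS}. Contracting an edge that lies in fewer than $k$ triangles preserves the inequality $|E(G)|\geq k|V(G)|$, and a non-isolated vertex incident with no such edge has a dense neighbourhood. The closest earlier work is by Bonnet, Korhonen, Le, Li and Masa\v{r}\'ik~\cite[Lemma~10]{BKLLM}. Given a graph with $kn$ edges, they descend through a chain of minors and reach, in $O(k^3n)$ time, one with at most $2k$ vertices and minimum degree at least $k$. Followed by exhaustive search, this also implies the theorem of~\cite{DHJRW}. So the point of this note is the proof, and not the removal of $\epsilon$.

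The difficulty with Mader's rule is running it in linear time. A direct implementation must keep track of a low-degree vertex $v$ under deletions and contractions. It must also test adjacency between neighbours of $v$, which may have very large degree, while the graph changes. We avoid both tasks by choosing the order of the contractions. We fix an independent set of low-degree vertices, and let each of the \emph{other} vertices $w$ in turn absorb those that the rule permits. All tests involving $w$ are then consecutive, so marking the neighbours of $w$ once answers them all. Independence ensures that a failed test need not be repeated. No adjacency matrix, hashing, sorting or priority queue is used, and no entry is ever removed from an adjacency list during the sweep.

The ingredients are all familiar. Removing a large independent set of low-degree vertices in each round is the device of Kirkpatrick~\cite{Kirkpatrick}, and marking a neighbourhood to detect triangles is that of Chiba and Nishizeki~\cite{CN}. Successive contraction of independent vertices into their neighbours appears in~\cite{Thomason01}, and the algorithm of~\cite{DHJRW} also proceeds by shrinking rounds and ends in an exhaustive search. Our proof relies on no earlier result beyond the existence of $g(t)$.

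For comparison, without any density hypothesis a fixed minor can be detected in cubic time by Robertson and Seymour~\cite{RS}, and in almost-linear time by Korhonen, Pilipczuk and Stamoulis~\cite{KPS}.

\section{Algorithm}

Graphs are finite and simple. We write $N(v)$ for the set of neighbours of $v$, and $N[v]:=N(v)\cup\{v\}$. To \emph{contract $v$ into} a neighbour $w$ is to join $w$ to every other neighbour of $v$ not already adjacent to $w$, and then delete $v$. If $v$ and $w$ have $c$ common neighbours, this lowers the number of edges by $c+1$.

Put $k:=\lceil g(t)\rceil-1$. Since $K_2$ has no $K_t$-minor, $g(t)>1$, and so
\[
1\leq k<g(t)\leq k+1 .
\]
In particular, the graph in Theorem~\ref{main} has at least $kn$ edges. The input consists of a list of the vertices, named $1,\dots,n$, and a list of the edges. The output consists of the \emph{branch sets} of a $K_t$-minor: $t$ disjoint vertex sets, each inducing a connected subgraph, with an edge between any two of them. Below, $G$ always means the current graph, while $n$ and $I$ stay fixed during a call.

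\begin{algorithm}[H]
\caption{\textsc{Absorb} (input: a graph $G$ with $n\geq1$ vertices and at least $kn$ edges)}
\begin{enumerate}
\item[1:] Keep the first $kn$ edges and discard the others.
\item[2:] Among the vertices of degree less than $4k$, greedily choose a maximal independent set $I$.
\item[3:] For each vertex $w\notin I$ in turn, and for each neighbour $v\in I$ of $w$ in turn: if $v$ and $w$ currently have fewer than $k$ common neighbours, contract $v$ into $w$.
\item[4:] If some $v\in I$ is still present and has a neighbour, find a $K_t$-minor in $G[N[v]]$ by exhaustive search. Otherwise run $\textsc{Absorb}(G-I)$.
\end{enumerate}
\end{algorithm}

\section{Correctness of Algorithm}

After Step 1 the degrees sum to $2kn$, so at least $n/2$ vertices have degree less than $4k$. By maximality, each of them lies in $N[v]$ for some $v\in I$, and each such set has at most $4k$ elements. Hence
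\begin{equation}\label{large}
|I|\geq \frac{n}{8k}.
\end{equation}
As $I$ is independent, contracting $v\in I$ only deletes $v$ and adds edges between vertices outside $I$. Therefore, throughout Step 3:
\begin{quote}
$(*)$\quad Each vertex of $I$ keeps its neighbourhood until it is itself contracted, and no edge with both ends outside $I$ is lost.
\end{quote}

Suppose that Step 4 finds a vertex $v$, and let $w\in N(v)$. Step 3 tested the pair $v,w$ and did not contract it, so $v$ and $w$ then had at least $k$ common neighbours. By $(*)$ they still do. Thus $w$ has degree at least $k+1$ in $G[N[v]]$. The same holds for $v$, because $N(v)\neq\emptyset$ and $v$ is adjacent to every other vertex of this graph. So $d(G[N[v]])\geq k+1\geq g(t)$, and the search succeeds.

Otherwise, each vertex of $I$ either was contracted, at a cost of at most $k$ edges, or is isolated. So $G-I$ has $n-|I|$ vertices and at least $k(n-|I|)$ edges. Moreover $0<|I|<n$, by \eqref{large} and because $I$ was independent in a graph with an edge. Hence $G-I$ is a smaller valid input and a minor of the given graph, and induction on $n$ applies.

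\section{Time Complexity}

We use the standard RAM model. Consider one call, leaving aside the recursion and the exhaustive search. Step 1 reads only $kn$ edges and builds their adjacency lists. Steps 1, 2 and 4 take $O(kn)$ time.

In Step 3, a contracted vertex is simply flagged, and is skipped when met in a list. At the start of the turn of $w$, mark its neighbours in a Boolean array; at the end, unmark them. To test $v$, count the marked vertices in its list, which by $(*)$ has fewer than $4k$ entries. To contract $v$, flag it, and for each unmarked $x\neq w$ in its list, mark $x$ and append $x$ and $w$ to each other's lists. There are at most $4k|I|$ tests, and each takes $O(k)$ time including any contraction. The contractions append $O(k|I|)$ entries, so the lists have total length $O(kn)$. This bounds the time spent on marking, unmarking and finding the pairs to test.

The call therefore takes $O(kn+k^2|I|)$ time, which is $O(k^2|I|)$ by \eqref{large}. The sets $I$ of different calls are disjoint, so all calls together take $O(k^2n)$ time, where $n$ is now the order of the original graph.

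The exhaustive search is run once, on at most $4k<4g(t)$ vertices. It has at most $(t+1)^{4k}$ choices of branch sets to check, and so takes constant time for fixed $t$. To obtain branch sets in the original graph, go through the contractions in reverse order: where $v$ was contracted into $w$, add $v$ to the branch set containing $w$, if there is one. This takes $O(n)$ time and completes the proof of Theorem~\ref{main}.\qed

\end{document}
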